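\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,mathrsfs}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cE{{\mathcal E}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cW{{\mathcal W}}
\def\ga{{\mathfrak a}}
\def\gb{{\mathfrak b}}
\def\gg{{\mathfrak g}}
\def\gh{{\mathfrak h}}
\def\gk{{\mathfrak k}}
\def\gl{{\mathfrak l}}
\def\bC{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\bZ{{\mathbb Z}}
\def\bm{{\mathbf m}}
\def\Och{\Omega^{\mathrm{ch}}}
\def\reg{{\mathrm{reg}}}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ev}{ev}
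\DeclareMathOperator{\dv}{div}

\begin{document}
\pagestyle{plain}

\title{The global sections of chiral de Rham complexes on compact K\"ahler--Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a compact K\"ahler--Einstein manifold, we compute from the holonomy a vertex algebra which is the whole algebra of global sections of the chiral de Rham complex, a split quotient of it, or a subalgebra of it, according as the Einstein constant is zero, negative or positive. We determine all global sections on compact Hermitian locally symmetric spaces, and on the regular locus of compact Ricci-flat K\"ahler spaces with log terminal singularities. We also show that in rank at least two, the invariants of the $\beta\gamma-bc$ system under all vector fields are freely generated by two fields.
\end{abstract}
\maketitle

\section{Introduction}
Malikov, Schechtman and Vaintrob \cite{MSV} attached to every complex manifold $X$ a sheaf of vertex superalgebras $\Och_X$, the chiral de Rham complex. It is graded by conformal weight and by degree, and its part of weight zero is the sheaf of holomorphic differential forms. The vertex superalgebra $\Gamma(X,\Och_X)$ reflects the geometry of $X$. It always contains a Virasoro field $L$ and an odd field $G$. These extend to Odake's algebra \cite{O} on a Calabi--Yau manifold, and to the $N=4$ superconformal algebra on a hyperk\"ahler manifold \cite{BHS,EHKZ}.

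The whole of $\Gamma(X,\Och_X)$ has been computed in few cases. Projective spaces were treated by Malikov and Schechtman \cite{MS,MS2}. For compact K\"ahler manifolds with holonomy $SU(d)$ or $Sp(\frac d2)$, Song \cite{S} identified it with the invariants of a $\beta\gamma-bc$ system under a Lie algebra of Cartan type, of the special or the Hamiltonian series. Linshaw and Song \cite{LS} computed these invariants and deduced a description for all compact Ricci-flat K\"ahler manifolds. They point out that their approach stops at the Ricci-flat case. Since then, Song and Xie \cite{SX} have adapted the harmonic theory of \cite{S} to Hermitian locally symmetric spaces and have completed the computation for curves of genus at least two. A related construction is Dai's lifting of modular forms to sections on the upper half plane \cite{D}.

In this paper we allow nonzero Ricci curvature in any dimension. The sheaf $\Och_X$ has a decreasing filtration $F^m$ whose graded pieces are tensor bundles with $m$ more covariant than contravariant indices. To a compact K\"ahler--Einstein manifold $X$ with $\Ric=\lambda g$ we attach a vertex algebra $\cA(X)$, built from one factor for each irreducible factor of the holonomy. Writing $\Gamma=\Gamma(X,\Och_X)$, we prove in Theorem \ref{thm:KE} that
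$$\Gamma=\cA(X)\ \ (\lambda=0),\qquad \Gamma=\cA(X)\oplus F^1\Gamma\ \ (\lambda<0),\qquad F^0\Gamma=\cA(X)\ \ (\lambda>0),$$
where $F^1\Gamma$ is an ideal in the second case. The first case is the theorem of \cite{LS}, and the second covers every manifold with ample canonical bundle. A non-symmetric factor with holonomy $U(d)$ leads to the general series of Cartan type, which was not treated in \cite{S,LS}. We show that for $d\geq2$ its invariants are freely generated by $L$ and $G$ (Theorem \ref{thm:general}).

We also determine the whole of $\Gamma$ for three further classes. For compact Hermitian locally symmetric spaces of any dimension and type, we express it through holomorphic automorphic forms (Theorem \ref{thm:symmetric}); this contains the cases of curves and of projective spaces. We extend the description of \cite{LS} to compact Ricci-flat K\"ahler spaces with log terminal singularities (Theorem \ref{thm:singular}). Finally, in each dimension $d\geq 2$ we give rational manifolds on which $L$ and $G$ generate all global sections (Theorem \ref{thm:rational}).

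When $\lambda\neq0$, no description of the whole of $\Gamma$ can depend on the holonomy alone, because $\Gamma$ determines $X$ (Proposition \ref{prop:large}). If moreover $X$ is not locally symmetric, we compute the graded pieces with $m\neq 0$ only in a stable range, and the others remain undetermined. For general compact K\"ahler manifolds we have only the partial result of Proposition \ref{prop:scalar}.

The filtration, and the use of curvature as the obstruction to lifting a tensor, come from \cite{S}. We use them through Taylor expansions, regarding the curvature as a form with values in quadratic vector fields, as Kapranov does \cite{Kap}. This separates the obstruction from the harmonic theory, and so it applies to incomplete metrics.

The paper is organized as follows. Sections \ref{sec:system} and \ref{sec:cartan} introduce the $\beta\gamma-bc$ system and the action of vector fields on it. In Section \ref{sec:invariants} we compute the invariants of the general series. In Section \ref{sec:cdr} we define the symbol of a section of $\Och_X$ and find the first obstruction to lifting it. In Section \ref{sec:global} we compute the global sections.

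\section{$\beta\gamma-bc$ system}\label{sec:system}
\subsection{Gradings}
Our conventions are those of \cite{Kac}, and vertex algebra means vertex superalgebra. The field of a vector $a$ is $a(z)=\sum a_{(n)}z^{-n-1}$, and $a(z)_+$ denotes the part with nonnegative powers of $z$.

Let $V$ be a complex vector space with linear coordinates $x_1,\dots,x_d$. The $\beta\gamma-bc$ system $\cW=\cW(V)$ has even generators $\beta^i,\gamma^i$ and odd generators $b^i,c^i$, whose nontrivial OPEs are
$$\beta^i(z)\gamma^j(w)\sim\delta_{ij}(z-w)^{-1},\qquad b^i(z)c^j(w)\sim\delta_{ij}(z-w)^{-1}.$$
If $\cE$ is the subalgebra generated by the $b^i$ and $c^i$, then as a vector space
\begin{equation}\label{eq:fock}
\cW=\bC[\beta^i_{(-n)},\gamma^i_{(-n)}\mid n\geq1]\otimes\cE .
\end{equation}
Let $\cW_+=\cW_+(V)$ be the subalgebra generated by $\beta^i,\partial\gamma^i,b^i,c^i$. Identifying $\gamma^i_{(-1)}$ with $x_i$, we have $\cW=\bC[V]\otimes\cW_+$. The group $GL(V)$ acts, with $\beta,b$ transforming as $V$ and $\gamma,c$ as $V^*$.

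We use three gradings. The generators $\beta^i,\gamma^i,b^i,c^i$ have \emph{weights} $1,0,1,0$, \emph{degrees} $0,0,-1,1$ and \emph{charges} $-1,1,-1,1$. Degree and charge are additive under all products. We write $\cW[k]$ for the part of weight $k$, $\cW[k,l]$ for the part of weight $k$ and degree $l$, and $\cW^m$ for the part of charge $m$. The spaces $\cW_+[k]$ and $\cW^m[k]$ are finite-dimensional.

\subsection{Subalgebras of $\cW_+(V)$}
Let
\begin{gather*}
Q=\sum_i:\beta^ic^i:,\qquad L=\sum_i(:\beta^i\partial\gamma^i:-:b^i\partial c^i:),\\
J=-\sum_i:b^ic^i:,\qquad G=\sum_i:b^i\partial\gamma^i:,\\
D=\ :b^1\cdots b^d:,\qquad E=\ :c^1\cdots c^d:,
\end{gather*}
and for even $d$ let $D'=\sum_i:b^{2i-1}b^{2i}:$ and $E'=\sum_i:c^{2i-1}c^{2i}:$. The modes of $Q,L,J,G$, together with the identity, span the $N=2$ superconformal Lie superalgebra. The modes of $L,G$ span a subalgebra of it.

\begin{defn}
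Let $\cB(V)$ be the vertex algebra generated by $L,G$, and $\cN(V)$ the one generated by $Q,L,J,G$. Let $\cA_0(V)$ be generated by $\cN(V),D,E$, and let $\cA_1(V)$ be generated by $\cN(V),D',E'$.
\end{defn}

Thus $\cA_0(V)$ is Odake's algebra and $\cA_1(V)$ is the simple small $N=4$ algebra, both of central charge $3d$; see \cite{LS}.

By the boson-fermion correspondence, $\cE$ is the vertex algebra of the lattice $\bZ^d$. Put $\Delta_n=dn(n-1)/2$ for $n\in\bZ$. The space $\cW_+[\Delta_n,nd]$ is a line of charge $nd$, spanned by the vector $E_n$ attached to $(n,\dots,n)$. We normalize these vectors so that $E_0=1$, $E_1=E$ and
\begin{equation}\label{eq:lattice}
(E_m)_{(-dmn-1)}E_n=E_{m+n}.
\end{equation}
Then $E_{-1}$ is a multiple of $D$, and every product $(E_m)_{(j)}E_n$ is obtained from $E_{m+n}$ by applying modes of $J$. Translation of the lattice by $(n,\dots,n)$, or spectral flow, gives isomorphisms of $GL(V)$-modules
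\begin{equation}\label{eq:flow}
\cW_+[k+nl+\Delta_n,\,l+nd]\cong\cW_+[k,l]\otimes(\wedge^dV^*)^{\otimes n}.
\end{equation}

The next lemma expresses the fact, which goes back to \cite{O}, that $\cA_0(V)$ is the extension of $\cN(V)$ by spectral flow.

\begin{lemma}\label{lem:chargezero}
The part of charge zero of $\cA_0(V)$ is $\cN(V)$.
\end{lemma}
\begin{proof}
Let $\cN_n$ be the $\cN(V)$-submodule of $\cW$ generated by $E_n$. It has charge $nd$, and $\cN_0=\cN(V)$. We claim that the modes of $E_m$ map $\cN_n$ into $\cN_{m+n}$. Suppose that $E_m(z)w\equiv0$ modulo $\cN_{m+n}$, as is the case for $w=E_n$. For homogeneous $u\in\cN(V)$ and large $p$, locality gives
$$(y-z)^pE_m(z)u(y)w=\pm(y-z)^pu(y)E_m(z)w\equiv0 .$$
Since $u(y)w$ has only finitely many negative powers of $y$, we may cancel $(y-z)^p$. The claim follows. So $\bigoplus_n\cN_n$ contains $1$ and is stable under the modes of the generators of $\cA_0(V)$. It therefore contains $\cA_0(V)$.
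\end{proof}

\section{Lie algebras of Cartan type and their action on $\beta\gamma-bc$ system}\label{sec:cartan}
\subsection{Lie algebras of Cartan type}
Let $\Vect(V)=\bigoplus_{n\geq-1}\Vect_n(V)$ be the Lie algebra of polynomial vector fields, where $\Vect_n(V)=\Sym^{n+1}V^*\otimes V$. We write $\partial_i=\partial/\partial x_i$, and $e=\sum x_i\partial_i$ for the Euler field. Let $\omega_0=dx_1\wedge\dots\wedge dx_d$ and, for even $d$, $\omega_1=\sum dx_{2i-1}\wedge dx_{2i}$. Let $\Vect(V,\omega_j)$ be the subalgebra preserving $\omega_j$. The algebras $\Vect(V)$, $\Vect(V,\omega_0)$ and $\Vect(V,\omega_1)$ form the general, special and Hamiltonian series.

We need the following classical facts, valid for $d\geq2$; see \cite{SS}. Each of the three algebras is generated by its components of degrees $-1,0,1$. The space $\Vect_1(V,\omega_j)$ is an irreducible $\Vect_0(V,\omega_j)$-module. Finally,
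\begin{equation}\label{eq:vect1}
\Vect_1(V)=\Vect_1(V,\omega_0)\oplus V^*e
\end{equation}
is a sum of two non-isomorphic irreducible $GL(V)$-modules.

\subsection{The action on $\cW(V)$}
The Lie algebra $\Vect(V)$ acts on $\cW$ by derivations \cite{MS}. For $v=\sum v_i\partial_i$, put $u=\sum:v_i(\gamma)b^i:$. Then $v$ acts by
$$\cL(v)=(Q_{(0)}u)_{(0)}=[Q_{(0)},u_{(0)}].$$
The operator $\cL(\partial_i)$ is differentiation in the first factor of $\bC[V]\otimes\cW_+$, so $\cW_+$ is the space of $\Vect_{-1}(V)$-invariants. On $\Vect_0(V)$, $\cL$ is the natural action of $\mathfrak{gl}(V)$. In particular $\cL(e)$ is the charge operator, and $\cL(\Vect_n(V))$ raises the charge by $n$.

\begin{lemma}\label{lem:anomaly}
If $f=\dv v$, then $\cL(v)L=\cL(v)G=0$ and
$$\cL(v)J=\partial f(\gamma),\qquad \cL(v)Q=-\partial\sum_i:(\partial_if)(\gamma)c^i:.$$
\end{lemma}
\begin{proof}
We have $Q_{(0)}G=L$, $Q_{(0)}J=-Q$ and $Q_{(1)}u=f(\gamma)$. Also $u_{(0)}G=0$, and skew-symmetry gives $u_{(0)}L=0$, $u_{(0)}J=u$ and $u_{(0)}Q=Q_{(0)}u-\partial f(\gamma)$. This proves the formulas for $G$ and $J$. The other two follow because $\cL(v)$ commutes with $Q_{(0)}$.
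\end{proof}

\begin{thm}[Linshaw--Song {\cite[Section 4]{LS}}]\label{thm:LS}
For $d\geq 2$ we have $\cW^{\Vect(V,\omega_0)}=\cA_0(V)$. If $d$ is also even, then $\cW^{\Vect(V,\omega_1)}=\cA_1(V)$.
\end{thm}

\section{$\Vect(V)$-invariants}\label{sec:invariants}
Throughout this section $d\geq2$.

\subsection{Leading terms}
By an \emph{ordered monomial} we mean a product $\bm$ of operators $L_{(-n)},Q_{(-n)},G_{(-n)},J_{(-n)}$ with $n\geq1$, applied to $1$. We require that the modes of $L,Q,G,J$ stand in this order from left to right, that $n$ is nonincreasing within each group, and that no odd mode is repeated. By the Poincar\'e--Birkhoff--Witt theorem the ordered monomials span $\cN(V)$, and those without $Q$ and $J$ span $\cB(V)$. Let $r(\bm)$ be the number of modes of $L$ and $Q$ in $\bm$.

Call the degree in the variables $\beta^i_{(-n)}$ of \eqref{eq:fock} the \emph{$\beta$-degree}. Let $\ell(z)=\sum_{n\geq0}\ell_nz^n$, where the $\ell_n$ are indeterminates. For $w\in\cW$ of $\beta$-degree at most $r$, define $\ev_r(w)\in\bC[\ell_0,\ell_1,\dots]\otimes\cE$ by taking the component of $\beta$-degree $r$ and substituting
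$$\gamma^1(z)_+\mapsto z,\qquad\beta^1(z)_+\mapsto\ell(z),\qquad \gamma^i(z)_+,\ \beta^i(z)_+\mapsto0\quad(i\geq2).$$
The nonnegative modes of $\beta^i$ preserve the $\beta$-degree, and those of $\gamma^i$ lower it. Hence
\begin{equation}\label{eq:ev}
\begin{aligned}
\ev_{r+1}(L(z)w)&=\ell(z)\ev_r(w),&\quad \ev_{r+1}(Q(z)w)&=\ell(z)c^1(z)\ev_r(w),\\
\ev_r(G(z)w)&=b^1(z)\ev_r(w),& \ev_r(J(z)w)&=J(z)\ev_r(w).
\end{aligned}
\end{equation}
Likewise, a polynomial $f(\gamma(z))$ acts on $\ev_r(w)$ as $f(z,0,\dots,0)$. An ordered monomial $\bm$ has $\beta$-degree at most $r(\bm)$, and we put $\overline\bm=\ev_{r(\bm)}(\bm)$.

\begin{lemma}\label{lem:free}
The vectors $\overline\bm$ are linearly independent. In particular, the ordered monomials form a basis of $\cN(V)$.
\end{lemma}
\begin{proof}
Write $\cE=\cE'\otimes\cE''$, where $\cE'$ is generated by $b^1,c^1$ and $\cE''$ by the remaining fermions. Correspondingly $J=J'+J''$. Since $J''$ is a Heisenberg field of level $d-1\neq0$, it generates a polynomial ring $\bC[J''_{(-n)}\mid n\geq 1]$ in $\cE''$. By \eqref{eq:ev}, every $\overline\bm$ lies in
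$$\bC[\ell_0,\ell_1,\dots]\otimes\cE'\otimes\bC[J''_{(-n)}\mid n\geq 1].$$
Take the part of $\overline\bm$ of highest degree in the $J''_{(-n)}$, and then the part of highest degree in the creation operators of $b^1,c^1$. The result is obtained from $\bm$ by the substitution
$$L_{(-n)}\mapsto\ell_{n-1},\quad Q_{(-n)}\mapsto\sum_{j=0}^{n-1}\ell_jc^1_{(j-n)},\quad G_{(-n)}\mapsto b^1_{(-n)},\quad J_{(-n)}\mapsto J''_{(-n)}.$$
After inverting $\ell_0$, the images of the $Q_{(-n)}$ arise from the $c^1_{(-n)}$ by an invertible triangular change of variables. So the four families of images freely generate a supercommutative algebra, and these leading parts are linearly independent.
\end{proof}

\subsection{The invariants}
\begin{thm}\label{thm:general}
For $d\geq2$ we have $\cW(V)^{\Vect(V)}=\cB(V)$. This vertex algebra is freely generated by $L$ and $G$, so that
$$\sum_{k,l}\dim\cB(V)[k,l]\,q^ky^l=\prod_{n\geq2}\frac{1+y^{-1}q^n}{1-q^n}.$$
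\end{thm}
\begin{proof}
By Lemma \ref{lem:anomaly}, $\cB(V)$ consists of invariants. By Lemma \ref{lem:free} it is freely generated.

Let $a\neq 0$ be invariant. It has charge zero and is $\Vect(V,\omega_0)$-invariant, so $a\in\cN(V)$ by Theorem \ref{thm:LS} and Lemma \ref{lem:chargezero}. Write $a=\sum t_\bm\bm$ in the basis of ordered monomials. Let $r$ be the largest $r(\bm)$ that occurs, and let $a_r$ be the sum of the terms with $r(\bm)=r$. We regard $a_r$ as a polynomial in the symbols $L_{(-n)},Q_{(-n)},G_{(-n)},J_{(-n)}$, and extend $\bm\mapsto\overline\bm$ linearly.

First choose $v$ with $\dv v=x_1^n$, where $n\geq 1$. By Lemma \ref{lem:anomaly}, $\cL(v)\bm$ is a sum of terms in which one mode of $J$ or $Q$ is replaced by a mode of a field without $\beta$. Replacing a mode of $Q$ gives $\beta$-degree less than $r(\bm)$. The field replacing $J(z)$ acts under $\ev_r$ as $nz^{n-1}$. Therefore
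$$0=\ev_r(\cL(v)a)=n\,\overline{\partial a_r/\partial J_{(-n)}}.$$
By Lemma \ref{lem:free}, $a_r$ contains no mode of $J$. If $r=0$, then $a\in\cB(V)$.

If $r>0$, choose $v$ with $\dv v=x_2$. Then $\cL(v)J=\partial\gamma^2$ and $\cL(v)Q=-\partial c^2$. As $a_r$ contains no $J$, the vector $\cL(v)a$ has $\beta$-degree at most $r-1$. The terms in which $J$ is replaced by $\partial\gamma^2$ are killed by $\ev_{r-1}$. Of the terms in which $Q$ is replaced, only those coming from $a_r$ can have $\beta$-degree $r-1$. Thus
$$0=\ev_{r-1}(\cL(v)a)=-\sum_{n\geq1}n\,c^2_{(-n-1)}\,\overline{\partial a_r/\partial Q_{(-n)}}.$$
The barred vectors lie in $\bC[\ell_0,\ell_1,\dots]\otimes\cE'$, which does not involve $c^2$. So each of them vanishes, and $a_r$ contains no mode of $Q$ by Lemma \ref{lem:free}.

We have shown that $a_r\in\cB(V)$. Then $a-a_r$ is invariant, and we conclude by induction on $r$.
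\end{proof}

\section{Chiral de Rham complex}\label{sec:cdr}
\subsection{Symbols}
Let $X$ be a complex manifold of dimension $d$. All manifolds are connected, and we work in one weight $k$ at a time. In a chart $U\subset V$ we have $\Och_X[k](U)=\cO(U)\otimes\cW_+[k]$. If $\phi$ is a chart centered at a point $q$, a local section $s$ has a Taylor expansion
$$s_\phi\in\bC[[x_1,\dots,x_d]]\otimes\cW_+[k]=\prod_m\cW^m[k],$$
and Taylor expansion respects all products. A formal automorphism of $(V,0)$ is the product of an element of $GL(V)$ and an exponential $\exp v$ with $v\in\prod_{n\geq1}\Vect_n(V)$. By the construction of $\Och_X$ in \cite{MSV,MS}, a change of chart acts on $s_\phi$ through the action of $GL(V)$ and the operator $\exp\cL(v)$. In particular $\cB(V)\subset\Gamma(X,\Och_X)$.

For a $GL(V)$-module $\tau$, let $\tau_X$ be the associated holomorphic vector bundle. We call its sections \emph{tensors}. They have \emph{charge} $m$ if the scalars act on $\tau$ as on $(V^*)^{\otimes m}$.

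Let $F^m\subset\Och_X$ be the sheaf of sections whose Taylor expansions, at all points, have no component of charge less than $m$. This does not depend on the charts, since $\cL(\Vect_n(V))$ raises the charge by $n$. In a chart, $F^m$ consists of the sections with values in $\bigoplus_{j\geq m}\cW_+^j$. So the filtration is finite in each weight, and
$$(F^m)_{(n)}F^{m'}\subset F^{m+m'},\qquad F^m/F^{m+1}=(\cW_+^m)_X.$$
The image of $s\in F^m$ in $F^m/F^{m+1}$ is its \emph{symbol}. It is a holomorphic tensor of charge $m$, whose value at $q$ is the component of charge $m$ of $s_\phi$. The symbol of a product is the fibrewise product of the symbols. We write $F^m\Gamma$ for the global sections of $F^m$.

\subsection{The first obstruction}
Give $X$ a K\"ahler metric, not necessarily complete. If $\theta^i_{jk}$ are the Christoffel symbols in a chart, put $\theta=\frac12\sum\theta^i_{jk}x_jx_k\partial_i$. Then $R=\bar\partial\theta$ is a global $(0,1)$-form with values in $\Vect_1(V)_X$. It is the curvature tensor, and it represents the Atiyah class of the tangent bundle.

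\begin{lemma}\label{lem:obstruction}
If $\sigma$ is the symbol of $s\in F^m\Gamma$, then the $(0,1)$-form $\cL(R)\sigma$, with values in $(\cW^{m+1})_X$, is $\bar\partial$-exact.
\end{lemma}
\begin{proof}
For each $q$, choose a chart centered at $q$ whose Christoffel symbols vanish at $q$. It is unique up to a linear map and terms of order three. Since $\Vect_n(V)$ raises the charge by at least two when $n\geq 2$, the components of charge $m+1$ of the expansions of $s$ in these charts define a smooth section $\eta$ of $(\cW^{m+1})_X$.

Now fix a chart $x$, and let $\eta_x(q)$ be the component of charge $m+1$ of $s$ in the chart $x-q$. It is holomorphic in $q$. The chart $(x-q)+\theta_q(x-q)$ has vanishing Christoffel symbols at $q$, so $\eta=\eta_x-\cL(\theta)\sigma$. Hence $\bar\partial\eta=-\cL(R)\sigma$.
\end{proof}

Identify one tangent space unitarily with $V$. A vector $a\in\cW_+$ which is fixed by the holonomy group defines a parallel tensor, which we also denote by $a$.

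\begin{cor}\label{cor:obstruction}
Let $H\subset U(V)$ be a group containing the holonomy group. Suppose that $R$ takes values in a sum $\bigoplus_j\gb_j\subset\Vect_1(V)$ of pairwise non-isomorphic irreducible $H$-modules, with components $R_j$. If an $H$-invariant vector $a\in\cW_+^m$ is the symbol of a global section and $R_j$ is not $\bar\partial$-exact, then $\cL(\gb_j)a=0$.
\end{cor}
\begin{proof}
The map $v\mapsto\cL(v)a$ is $H$-equivariant. If it is nonzero on $\gb_j$, then its composite with a suitable $H$-map $\cW^{m+1}\to\gb_j$ is the projection onto $\gb_j$. This $H$-map induces a parallel, hence holomorphic, map of bundles. It takes the exact form $\cL(R)a$ to $R_j$, a contradiction.
\end{proof}

We call the tensors defined by $GL(V)$-invariant vectors \emph{scalar}. They exist on every manifold, but usually few of them are symbols.

\begin{prop}\label{prop:scalar}
Let $X$ be a compact K\"ahler manifold of dimension $d\geq2$. Suppose that in real cohomology $c_1\neq0$ and the total Chern class is not $(1+\frac{c_1}{d+1})^{d+1}$. Then a $GL(V)$-invariant vector $a\in\cW_+$ is the symbol of a global section if and only if $a\in\cB(V)$.
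\end{prop}
\begin{proof}
Write $R=R'+R''$ according to \eqref{eq:vect1}. The form $R''$ is identified with a nonzero multiple of the Ricci form, so it is not exact. If $R'$ were exact, then $X$ would have a holomorphic normal projective connection, and its total Chern class would be $(1+\frac{c_1}{d+1})^{d+1}$ by \cite{KO}. So if $a$ is a symbol, Corollary \ref{cor:obstruction} with $H=U(V)$ gives $\cL(\Vect_1(V))a=0$. As $a$ is also killed by $\Vect_{-1}(V)$ and $\Vect_0(V)$, it lies in $\cB(V)$ by Theorem \ref{thm:general}. The converse holds because $\cB(V)\subset\Gamma(X,\Och_X)$.
\end{proof}

\section{Global sections}\label{sec:global}
\subsection{Holonomy}
Let $X$ be a K\"ahler--Einstein manifold, not necessarily compact. Fix a unitary frame at one point. Let $P$ be the set of its parallel transports, $H\subset U(V)$ the holonomy group, and $\gh\subset\Vect_0(V)$ the complexified Lie algebra of $H$. The metric is real analytic, so the theorems of de Rham and Berger \cite{J} apply locally. They give decompositions
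$$V=V_0\oplus V_1\oplus\dots\oplus V_r,\qquad H^\circ=H_1\times\dots\times H_r,$$
where $H^\circ$ is the identity component of $H$. Near any point, $X$ is a product $M_0\times\dots\times M_r$, where $M_0$ is flat and each other $M_i$ is irreducible with holonomy $H_i$.

We attach a Lie algebra $\gl_i\subset\Vect(V_i)$ to each factor. Put $\gl_0=\Vect_{-1}(V_0)$. For $i\geq1$ there are four cases, and $\dim V_i\geq2$ in the first three.
\begin{enumerate}[(i)]
\item If $H_i$ is the special unitary group, then $\gl_i=\Vect(V_i,\omega_0)$.
\item If $H_i$ is the compact symplectic group, then $\gl_i=\Vect(V_i,\omega_1)$.
\item If $H_i$ is the unitary group and $M_i$ is not locally symmetric, then $\gl_i=\Vect(V_i)$.
\item If $M_i$ is locally symmetric, then $\gl_i$ is the complexified Lie algebra of infinitesimal isometries, written in Harish-Chandra coordinates \cite[Chapter VIII]{He}. It has components in degrees $-1,0,1$ only, the first two being $\Vect_{-1}(V_i)$ and the complexified Lie algebra of $H_i$.
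\end{enumerate}
In (i) and (ii) the coordinates on $V_i$ are chosen so that $H_i$ preserves $\omega_0$ or $\omega_1$. Let $\gl=\bigoplus_i\gl_i$.

\begin{lemma}\label{lem:curvature}
Let $\ga\subset\Vect_1(V)$ be the span of all values of $R$ in all frames of $P$. Then $\ga=\gl\cap\Vect_1(V)$, and $\gl$ is generated by $\Vect_{-1}(V)$, $\gh$ and $\ga$. In particular $H$ normalizes $\gl$.
\end{lemma}
\begin{proof}
The curvature of a product is the sum of the curvatures of the factors. So $\ga=\bigoplus_{i\geq1}\ga_i$, where $\ga_i\subset\Vect_1(V_i)$ is a nonzero $H_i$-module. The brackets of constant fields with values of $R$ are curvature operators, so they lie in $\gh$. In cases (i) and (ii) this gives $\ga_i\subset\gl_i$, and we conclude by irreducibility.

In case (iii) we use \eqref{eq:vect1}. If $\ga_i$ were the first summand, then $M_i$ would be Ricci-flat and $H_i$ would lie in $SU(V_i)$. If it were the second, then the curvature would be determined by the Ricci tensor, so $M_i$ would have constant holomorphic sectional curvature. Both are excluded, and $\ga_i=\Vect_1(V_i)$.

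In case (iv), the curvature operator of a symmetric space on $(\eta,\bar\xi)$ is $-\mathrm{ad}[\eta,\bar\xi]$, where $\eta\in\gl_i$ has degree $-1$ and $\bar\xi\in\gl_i$ has degree $1$. So $R(\bar\xi)$ is a nonzero multiple of the quadratic vector field $\bar\xi$.

Finally, each $\gl_i$ is generated by its components of degrees $-1,0,1$.
\end{proof}

\begin{defn}
Let $\cA(X)=(\cW(V)^{\gl})^H$, that is,
$$\cA(X)=\Big(\cW_+(V_0)\otimes\bigotimes_{i=1}^r\cW(V_i)^{\gl_i}\Big)^{H/H^\circ}.$$
\end{defn}

By Theorems \ref{thm:LS} and \ref{thm:general}, the factor $\cW(V_i)^{\gl_i}$ is $\cA_0(V_i)$, $\cA_1(V_i)$ and $\cB(V_i)$ in cases (i), (ii) and (iii). In case (iv) it is the space of $H_i$-invariant vectors in $\cW_+(V_i)$ killed by the finitely many quadratic fields in a basis of $\ga_i$. The algebra $\cA(X)$ is graded by charge.

\begin{lemma}\label{lem:lift}
There is an injective homomorphism $\cA(X)\to\Gamma(X,\Och_X)$ which sends a vector $a$ of charge $m$ to a section of $F^m$ with symbol $a$.
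\end{lemma}
\begin{proof}
For each frame $u\in P$ at a point $q$, choose a small product chart centered at $q$ whose coordinate frame at $q$ is $u$, as follows. On $M_0$ take linear coordinates. In cases (i) and (ii) take coordinates in which the parallel form determined by $u$ is $\omega_0$ or $\omega_1$; they exist by Darboux's theorem and its analogue for volume forms. In case (iii) take any coordinates, and in case (iv) take Harish-Chandra coordinates.

Suppose that two such charts contain a point $y$. Transport their frames to $y$ within the charts. The two resulting frames differ by some $h\in H$. After translating the images of $y$ to the origin, the transition map is the composite of $h$ and a product of germs $g_i$ of automorphisms of $(V_i,0)$. Here $g_0$ is the identity. In cases (i) and (ii), $g_i$ preserves $\omega_0$ or $\omega_1$. In case (iv), it lies in the parabolic subgroup fixing $0$ in the connected complex group with Lie algebra $\gl_i$. In every case, $g_i$ is a product of exponentials of formal vector fields whose components lie in $\gl_i$ and have nonnegative degree.

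So the transition maps fix every $a\in\cA(X)$. Since $a\in\cW_+$, the section given by $a$ in a chart has Taylor expansion $a$ at every point. These sections therefore glue. The resulting map has the stated properties.
\end{proof}

From now on we identify $\cA(X)$ with its image.

\subsection{K\"ahler--Einstein manifolds}
Let $X$ be compact, with $\Ric=\lambda g$. A bundle of tensors of charge $m$ has mean curvature $-m\lambda$. By the Bochner technique \cite{Ko}, its holomorphic sections vanish if $m\lambda>0$ and are parallel if $m\lambda=0$.

\begin{thm}\label{thm:KE}
Let $X$ be a compact K\"ahler--Einstein manifold with $\Ric=\lambda g$, and let $\Gamma=\Gamma(X,\Och_X)$. A parallel tensor $a\in\cW_+^m$ is the symbol of a global section if and only if $a\in\cA(X)$. Moreover:
\begin{enumerate}
\item If $\lambda=0$, then $\Gamma=\cA(X)$.
\item If $\lambda<0$, then $F^1\Gamma$ is an ideal of $\Gamma$ and $\Gamma=\cA(X)\oplus F^1\Gamma$.
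\item If $\lambda>0$, then $F^1\Gamma=0$ and $F^0\Gamma=\cA(X)$.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{lem:lift}, the elements of $\cA(X)$ are symbols. Conversely, let the parallel tensor $a$ be a symbol. By the second Bianchi identity, $\bar\partial^*R$ is a multiple of the covariant derivative of the Ricci tensor, so it vanishes. The bundle map $v\mapsto\cL(v)a$ is parallel, and hence $\bar\partial^*(\cL(R)a)=0$. But $\cL(R)a$ is $\bar\partial$-exact by Lemma \ref{lem:obstruction}. Since $X$ is compact, $\cL(R)a=0$. Thus $a$ is killed by $\ga$, as well as by $\Vect_{-1}(V)$ and $\gh$. By Lemma \ref{lem:curvature}, $a\in\cA(X)$.

It follows that if $m\lambda=0$, every element of $F^m\Gamma$ is congruent modulo $F^{m+1}\Gamma$ to a unique element of $\cA(X)$ of charge $m$. If $m\lambda>0$, then $F^m\Gamma=F^{m+1}\Gamma$. The filtration is finite in each weight, so (1) follows. If $\lambda\neq0$, only cases (iii) and (iv) occur and $V_0=0$. Then $e\in\gl$, so $\cA(X)$ has charge zero. This gives (3). For $\lambda<0$ it gives $\Gamma=F^0\Gamma=\cA(X)\oplus F^1\Gamma$, and $F^1\Gamma$ is an ideal because the filtration is compatible with products.
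\end{proof}

By the theorem of Aubin and Yau, part (2) applies whenever $K_X$ is ample. In particular, we obtain the following.

\begin{cor}
Let $X$ be a compact complex manifold with ample canonical bundle. If its universal cover is neither a product nor a bounded symmetric domain, then $\Gamma(X,\Och_X)/F^1\Gamma$ is freely generated by $L$ and $G$.
\end{cor}

This applies, for instance, to smooth hypersurfaces of degree at least $d+3$ in $\bP^{d+1}$ with $d\geq2$. The pieces of nonzero charge behave very differently.

\begin{prop}\label{prop:large}
Let $X$ be a compact complex manifold of dimension $d$ such that $K_X^\epsilon$ is ample, where $\epsilon=\pm1$, and let $\Gamma=\Gamma(X,\Och_X)$.
\begin{enumerate}
\item The bigraded vertex algebra $\Gamma$ determines $X$ among such manifolds of dimension $d$.
\item Fix $k$ and $l$. For $\epsilon n$ sufficiently large, the symbols give an isomorphism
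$$\mathrm{gr}_F\,\Gamma[k+nl+\Delta_n,\,l+nd]\cong H^0\big(X,\cW_+[k,l]_X\otimes K_X^n\big).$$
\end{enumerate}
\end{prop}
\begin{proof}
The sheaf $\Och_X[\Delta_n,nd]$ has a single graded piece, namely $K_X^n$. By \eqref{eq:lattice}, the products $a_{(-dmn-1)}a'$ of sections of degrees $md$ and $nd$ make $\bigoplus_n\Gamma[\Delta_n,nd]$ into the graded ring $\bigoplus_nH^0(X,K_X^n)$. This ring determines $X$, which proves (1).

By \eqref{eq:flow}, the graded pieces of $\Och_X[k+nl+\Delta_n,l+nd]$ are the bundles $\cW^m_+[k,l]_X\otimes K_X^n$. There are finitely many $m$, and by Serre's vanishing theorem these bundles have no higher cohomology for large $\epsilon n$. This proves (2).
\end{proof}

\subsection{Hermitian locally symmetric spaces}
Let $X=\Lambda\backslash I/K$ be a compact Hermitian locally symmetric space. Here $I$ is the group of holomorphic isometries of the universal cover, $K$ is the stabilizer of a point, and $\Lambda=\pi_1(X)$. We allow factors of compact, noncompact and flat type. Let $\phi$ be the Harish-Chandra chart at the base point, with linear coordinates on the flat factor. In this chart $K$ acts linearly. The vector fields of the Lie algebra of $I$ span over $\bC$ a graded Lie algebra
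$$\gg=\Vect_{-1}(V)\oplus\gk\oplus\gg_1\subset\Vect(V),\qquad e\in\gk .$$

An irreducible $K$-module $\tau$ defines a holomorphic vector bundle $\tau_X$. Its polynomial sections in the chart $\phi$ form a $(\gg,K)$-module $\bC[V]\otimes\tau$. Let $M(\tau)$ be the submodule generated by the constants. Every nonzero submodule contains a nonzero constant, so $M(\tau)$ is the unique simple submodule. It is also the unique simple quotient of the generalized Verma module $U(\gg_1)\otimes\tau$, in which $\Vect_{-1}(V)$ kills $\tau$.

A homomorphism $\psi:M(\tau)\to\cW=\bC[V]\otimes\cW_+$ commutes with translations and preserves the charge. It is therefore the restriction of a differential operator with constant coefficients. The following theorem says that all global sections arise by applying these operators to automorphic forms. In dimension one this is a lifting of Cohen--Kuznetsov type, as in \cite{D}. The use of unitarity in the proof is modelled on Matsushima's formula.

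\begin{thm}\label{thm:symmetric}
For every compact Hermitian locally symmetric space $X$, the map $f\otimes\psi\mapsto\psi(f)$ is an isomorphism
$$\bigoplus_\tau H^0(X,\tau_X)\otimes\Hom_{\gg,K}(M(\tau),\cW(V))\cong\Gamma(X,\Och_X),$$
where $\tau$ runs over the irreducible $K$-modules.
\end{thm}
\begin{proof}
The charts $\phi_g=\phi\circ g^{-1}$, for $g\in\Lambda\backslash I$, cover $X$. After translation to the origin, their transition germs lie in the group $\mathsf P$ generated by $K$, $\exp\gk$ and $\exp\gg_1$.

Let $N$ be either $\cW[k]$ or $\bC[V]\otimes\tau$, and let $\mathscr N$ be the corresponding sheaf $\Och_X[k]$ or $\tau_X$. The module $N$ is graded by $e$, with finite-dimensional pieces. The completion of a submodule $S\subset N$ is stable under $\mathsf P$. So $S$ defines a subsheaf $\mathscr S\subset\mathscr N$, consisting of the sections whose Taylor expansions in the charts $\phi_g$ lie in this completion. As above, a homomorphism between two such submodules is given by a differential operator with constant coefficients. It commutes with $\mathsf P$ on Taylor expansions, so it induces a map of the corresponding sheaves.

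We claim that every global section $s$ of $\mathscr N$ lies in the subsheaf defined by the socle of $N$. Let $N^\vee$ be the graded dual, and define
$$\Phi:N^\vee\to C^\infty(\Lambda\backslash I),\qquad\Phi(\xi)(g)=\xi(s_{\phi_g}).$$
Since $s_{\phi_g}$ is the expansion in $\phi$ of the translate of $s$ by $g^{-1}$, the map $\Phi$ intertwines the action on $N^\vee$ with right translation by $K$ and by the Lie algebra of $I$. The space $\Lambda\backslash I$ is compact and has an invariant measure, so the image of $\Phi$ has an invariant positive definite Hermitian form. Its graded pieces are finite-dimensional and mutually orthogonal. Hence every submodule of the image has a complement. The annihilator $S\subset N$ of $\ker\Phi$ is the graded dual of the image, so it is semisimple. All components of all $s_{\phi_g}$ lie in $S$, which proves the claim.

For $N=\bC[V]\otimes\tau$ the socle is $M(\tau)$. So the global sections of the sheaf defined by $M(\tau)$ are exactly $H^0(X,\tau_X)$.

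Now let $N=\cW[k]$. As $\Vect_{-1}(V)$ acts locally nilpotently, a simple submodule contains an irreducible $K$-module $\tau\subset\cW_+[k]$. It is a simple quotient of $U(\gg_1)\otimes\tau$, and so it is isomorphic to $M(\tau)$. The socle is therefore the finite sum
$$\bigoplus_\tau M(\tau)\otimes\Hom_{\gg,K}(M(\tau),\cW[k]).$$
The theorem follows by passing to the corresponding sheaves and taking global sections.
\end{proof}

The multiplicity spaces do not depend on $\Lambda$. The space $\Hom_{\gg,K}(M(\tau),\cW)$ consists of the $K$-maps $\tau\to\cW_+$ whose extension to $U(\gg_1)\otimes\tau$ kills the maximal submodule. It is all of $\Hom_K(\tau,\cW_+)$ when $U(\gg_1)\otimes\tau$ is simple. For a curve of genus at least two, this is so for all $\tau$ of positive charge, and we recover the case treated in \cite{SX}:
$$\Gamma(X,\Och_X)\cong\cW^{\mathfrak{sl}_2}\oplus\bigoplus_{m\geq1}H^0(X,K_X^m)\otimes\cW_+^m .$$

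\subsection{Singular Ricci-flat spaces}
Let $X$ be a normal compact K\"ahler space with log terminal singularities and $c_1(X)=0$ in $H^2(X,\mathbb R)$. Each K\"ahler class contains a singular Ricci-flat metric, which is smooth on the regular locus $X_\reg$. A finite cover is \emph{quasi-\'etale} if it is \'etale in codimension one, or equivalently over $X_\reg$. We use the following results.
\begin{enumerate}[(a)]
\item Every holomorphic tensor on $X_\reg$ is parallel \cite[Theorem A]{CGGN}.
\item If the tangent bundle of $X_\reg$ is flat, then $X$ has a quasi-\'etale cover by a complex torus \cite[Theorem D]{CGGN}.
\item There is a quasi-\'etale cover $Y=T\times Y_1\times\dots\times Y_r\to X$, where $T$ is a complex torus and each $Y_i$ is an irreducible Calabi--Yau or irreducible holomorphic symplectic variety of dimension $d_i\geq2$ \cite[Theorem A]{BGL}. No quasi-\'etale cover of $Y_i$ has a nonzero reflexive $1$-form. By (a), (b) and \cite[Theorem C]{CGGN}, the holonomy group $H_i$ of $(Y_i)_\reg$ is $SU(d_i)$ or $Sp(\frac{d_i}2)$ respectively.
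\end{enumerate}
Number the factors so that $Y_1,\dots,Y_n$ are the Calabi--Yau ones. Let $Z\to X$ be a Galois closure of $Y\to X$, with group $\Pi$. It is again quasi-\'etale.

\begin{thm}\label{thm:singular}
Pullback to $Z$ gives an isomorphism of vertex algebras
$$\Gamma(X_\reg,\Och)\cong\Big(\cW_+(\bC^{\dim T})\otimes\bigotimes_{i=1}^n\cA_0(\bC^{d_i})\otimes\bigotimes_{i=n+1}^r\cA_1(\bC^{d_i})\Big)^\Pi .$$
\end{thm}
\begin{proof}
Let $U\subset Z$ be the preimage of $Y_\reg$. It is a finite \'etale cover of $Y_\reg$, and it contains the preimage of $X_\reg$ as the complement of an analytic set of codimension at least two. By Hartogs' theorem and descent, $\Gamma(X_\reg,\Och)=\Gamma(U,\Och)^\Pi$.

Give $Y$ a product of singular Ricci-flat metrics, and pull it back to $Z$. The holonomy group of $U$ is $H=\prod H_i$, and $\cA(U)$ is the tensor product in the statement. By (a) applied to $Z$, and Hartogs' theorem, all holomorphic tensors on $U$ are parallel. By Lemma \ref{lem:lift} and induction on the filtration, it suffices to prove that every symbol $a$ lies in $\cA(U)$.

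The $H$-modules $\ga_i$ of Lemma \ref{lem:curvature} are irreducible and pairwise non-isomorphic. By that lemma and Corollary \ref{cor:obstruction}, it is enough to show that no component $R_i$ of the curvature is $\bar\partial$-exact on $U$.

Suppose that $R_i$ is exact. Averaging over the sheets of $U\to Y_\reg$ and restricting to a slice, we get $R_i=\bar\partial\eta$ on $(Y_i)_\reg$, where $\eta$ takes values in $\ga_i$. Subtracting $\eta$ from the Christoffel symbols gives a holomorphic connection on the tangent bundle of $(Y_i)_\reg$, which preserves the volume form or the symplectic form. Its curvature is a holomorphic $2$-form with values in the bundle associated with the complexified Lie algebra $\gh_i$ of $H_i$. By (a) it is parallel, so it is given by an $H_i$-map $\wedge^2V_i\to\gh_i$. This map is zero, since $\gh_i$ is irreducible and has larger dimension than $\wedge^2V_i$. So the connection is flat. By (b), $Y_i$ has a quasi-\'etale cover by a torus, which contradicts (c).
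\end{proof}

\subsection{Rational manifolds}
We finish by showing that the invariants of the general series occur as the whole algebra of global sections.

\begin{thm}\label{thm:rational}
Let $d\geq2$ and $N=3d+4$. If $X$ is the blow-up of $\bP^d$ at the points of $\{1,\dots,N\}^d\subset\bC^d$, then $\Gamma(X,\Och_X)=\cB(\bC^d)$.
\end{thm}
\begin{proof}
We have $c_1\neq0$, $c_1^d<(d+1)^d$ and $c_d>d+1$. Hence $c_d\neq c_1^d/(d+1)^{d-1}$, and Proposition \ref{prop:scalar} applies. It remains to show that every holomorphic tensor on $X$ is scalar.

By Hartogs' theorem such a tensor comes from $\bP^d$. Using the Fubini--Study metric, we see that it is zero if its charge is positive and scalar if its charge is zero. Suppose that $\sigma$ is a nonzero holomorphic section of $\tau_X$, of charge $-\mu<0$. On $V=\bC^d$ it is an element of $\bC[V]\otimes\tau$.

We first bound the degree of $\sigma$. The Euler field acts on $\Sym^jV^*\otimes\tau$ by $j-\mu\geq-\mu$. The Euler fields of the $d+1$ standard affine charts of $\bP^d$ commute and have sum zero. Each has eigenvalues at least $-\mu$ on $H^0(\bP^d,\tau_{\bP^d})$, and so each has eigenvalues at most $d\mu$. Thus $\deg\sigma\leq(d+1)\mu$.

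Next, let $j$ be the order of vanishing of $\sigma$ at one of the blown-up points, which we take as the origin. The elements of $\Sym^jV^*\otimes\tau$ that are regular on the blow-up of $V$ at $0$ form a $GL(V)$-module. It contains the leading term of $\sigma$, as one sees by averaging over the circle of scalars. Choose in it an eigenvector $t$ of the lower triangular matrices. With the convention that the $\partial_i$ have the standard basis vectors as weights, its weight $(\xi_1,\dots,\xi_d)$ satisfies
$$\xi_1\leq\dots\leq\xi_d,\qquad\textstyle\sum_i\xi_i=\mu-j.$$
The point $(1,0,\dots,0)$ has a dense orbit under the lower triangular matrices, so the value of $t$ there is nonzero. This value has weight $(\xi_1+j,\xi_2,\dots,\xi_d)$. In the coordinates $y_1=x_1$, $y_i=x_i/x_1$ on the blow-up, we have $\partial_1=\partial/\partial y_1$ and $\partial_i=x_1^{-1}\partial/\partial y_i$ for $i\geq 2$ along the $x_1$-axis. So the order of $t$ along the strict transform of this axis is
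$$j-(\xi_2+\dots+\xi_d)=2j-\mu+\xi_1\leq2j-\mu+\frac{\mu-j}d.$$
This order is nonnegative, so $j\geq\frac{d-1}{2d-1}\mu\geq\frac\mu3$.

A nonzero coefficient $f$ of $\sigma$ thus has degree at most $(d+1)\mu$ and multiplicity at least $\mu/3$ at each of the $N^d$ points. Put $p(x)=\prod_{n=1}^N(x-n)$. The preimage of a general line through the origin under the finite map $(p(x_1),\dots,p(x_d))$ is a curve of degree $N^{d-1}$. It passes through all the points, and $f$ vanishes on none of its components. B\'ezout's theorem gives $N^d\mu/3\leq(d+1)\mu N^{d-1}$, contrary to the choice of $N$.
\end{proof}

\end{document}
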